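\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{Front position, final state and convergence to a traveling wave in the farmer and hunter-gatherer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-component system of Aoki, Shida and Shigesada for a localized population of farmers invading a region of hunter-gatherers. For all positive parameters and every dimension $N$, we locate the front up to a bounded error and describe the solution in the whole region behind it. The logarithmic delay is $\frac{N+2}{c^*}\ln t$, except when the two types of farmers have the same linear growth rate, in which case it is $\frac{N}{c^*}\ln t$. We also decide exactly when the initial farmers survive behind the front. For equal motilities, as in the original model, we prove that the solution converges uniformly in space to a single traveling wave, with no restriction on the other parameters. The system has no comparison principle, and the proof rests on a Liouville theorem for entire solutions with a prescribed leading edge.

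\medskip
\noindent\textbf{Key words:} farmer and hunter-gatherer model; logarithmic correction; traveling wave; entire solution.
\end{abstract}

\section{Introduction}

Farming crossed Europe from the Near East over several millennia. It was carried partly by migrating farmers and partly by hunter-gatherers who took it up. Aoki, Shida and Shigesada \cite{ASS} combined the two mechanisms in a system whose dimensionless form is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tF=\Delta F+aF(1-F-C),\\
&\partial_tC=\Delta C+C(1-F-C)+sH(F+C),\qquad\text{in }\R^N.\\
&\partial_tH=d\Delta H+bH(1-H-g(F+C)),
\end{aligned}\right.
\end{equation}
Here $F$, $C$ and $H$ are the densities of initial farmers, converted farmers and hunter-gatherers, and $a,b,s,g,d$ are positive constants. The original model has $d=1$. We take
\begin{equation}\label{data}
F(0,\cdot)=F_0,\qquad C(0,\cdot)\equiv0,\qquad H(0,\cdot)\equiv1,
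\end{equation}
where $F_0\ge0$ is continuous, compactly supported and not identically zero.

The invaded state is $(0,0,1)$. For $g\ge1$ (high conversion rate), the candidates for the final state are the equilibria $(\widehat F,1-\widehat F,0)$ with $0\le\widehat F\le1$. For $g<1$ (low conversion rate), there is also the coexistence state
\[
(0,C^*,H^*),\qquad C^*=\frac{1+s}{1+sg},\qquad H^*=\frac{1-g}{1+sg}.
\]

\subsection{Observations by Aoki \emph{et al.} and earlier results}

The simulations in \cite{ASS} show a front of speed $c^*=2\sqrt{\max\{a,1+s\}}$ with four possible waveforms, according to the signs of $g-1$ and $a-1-s$. When $a>1+s$, the initial farmers advance with the front. They form a plateau for high conversion rates and a peak for low ones.

The first rigorous analysis is due to Xiao and Mori \cite{XM1}. For $d\ge1$ (with $d=1$ if $a\le1+s$), they obtained the speed $c^*$ and showed that $(F+C,H)\to(1,0)$ behind the front when $g\ge1$. For $g<1$, they proved convergence to $(0,C^*,H^*)$ when $d=1$ and either $g$ is small or $b$ is large. They determined the coefficient of the logarithmic delay for $a<1+s$ and $d=1$. Their bounds on this coefficient are $(N+2)/c^*$ and $(N+2)c^*/\min\{1,a\}$ for $a>1+s$, and $N/c^*$ and $(N+2)/c^*$ for $a=1+s$, $d=1$.

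Their later paper \cite{XM2} treats $N=1$ and also allows $F$ and $C$ to have different motilities. For \eqref{sys} with $a<1+s$, it gives the front position and the final state in $|x|\le ct$, $c<c^*$, without conditions on $b$, $g$ or $d$. Its profile theorems leave aside $a=1+s$. For $a>1+s$ they give a peak of $F$ along a sequence of times. Traveling waves are studied by Fu, Mimura and Tsai \cite{FMT}.

Three questions thus remain: the exact delay for $a\ge1+s$, the composition of the population behind the front in that case, and, in every regime, convergence to a wave. We answer the first two for all $d>0$ and the third for $d=1$.

\subsection{Outline of the paper}

Section 2 states the results. Section 3 locates the front, and Section 4 treats the final zone. Section 5 proves the Liouville theorem and the convergence to a wave. The appendix proves a linear estimate used in Section 3.

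\section{Main results}

For the scalar KPP equation, the logarithmic delay was found by Bramson \cite{Br} and, in higher dimensions, by G\"artner \cite{Ga}. PDE proofs based on a Dirichlet problem with moving boundary are given in \cite{HNRR,Du}. Convergence to a single wave is proved along these lines in \cite{NRR}, and with a direction-dependent shift in \cite{RRR}. We follow this strategy at the leading edge. For systems, see \cite{CTW} for a logarithmic delay, \cite{DGM} for prey-predator spreading speeds, and \cite{GS} and its references for the stability of a given wave by relative entropy.

Throughout, $(F,C,H)$ solves \eqref{sys}--\eqref{data}, and
\[
G=F+C,\qquad Y=1-H,\qquad \lambda=c^*/2 .
\]
Let $k=1$ if $a=1+s$ and $k=0$ otherwise. Let $p=(a-1-s)/(a-1)$ if $a>1+s$ and $p=0$ otherwise. Define
\[
m(t)=c^*t-\frac{N+2-2k}{c^*}\ln t,\qquad \xi=|x|-m(t).
\]

\subsection{Logarithmic correction}

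\begin{theorem}\label{thm1}
Let $a,b,s,g,d>0$ and $N\ge1$. There are constants $K,\eta>0$ and a continuous function $\alpha:S^{N-1}\to(0,\infty)$ such that the following hold.
\begin{itemize}
\item[(1)] For large $t$, we have $G+Y\le Ke^{-\eta\xi}$ and $G\ge1-Ke^{\eta\xi}$ in $\R^N$. In particular, each level set $\{G(t,\cdot)=\theta\}$, $0<\theta<1$, stays within a bounded distance of the sphere $|x|=m(t)$.
\item[(2)] For every $\delta>0$ and all large $t$,
\[
\big|e^{\lambda\xi}G-\alpha(x/|x|)\xi\big|+\big|e^{\lambda\xi}F-p\,\alpha(x/|x|)\xi\big|\le K+\delta\xi\qquad\text{for }0\le\xi\le t^{1/3}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The change of coefficient at $a=1+s$ is the resonance found by Stavrianidi \cite{St}, after probabilistic work of Belloum, for monotone cascading KPP systems on the line.
\end{remark}

\subsection{Asymptotic profiles}

We say that $u\to u_\infty$ \emph{in the final zone} if
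\[
\lim_{r\to\infty}\limsup_{t\to\infty}\sup_{|x|\le m(t)-r}|u(t,x)-u_\infty|=0 .
\]

\begin{theorem}\label{thm2}
Let $a,b,s,g,d>0$ and $N\ge1$.
\begin{itemize}
\item[(1)] If $g<1$, then $\inf H>0$ and $(F,C,H)\to(0,C^*,H^*)$ in the final zone.
\item[(2)] If $g=1$, or if $g>1$ and $a\le1+s$, then $(F,C,H)\to(0,1,0)$ in the final zone.
\item[(3)] If $g>1$ and $a>1+s$, then $(G,H)\to(1,0)$ in the final zone, and
\[
\liminf_{t\to\infty}\inf_{|x|\le m(t)}\min\{F,C\}>0 .
\]
\end{itemize}
Moreover, $F\to0$ uniformly in $\R^N$ whenever $a\le1+s$.
\end{theorem}

\begin{remark}
The initial farmers therefore survive behind the front if and only if $a>1+s$ and $g>1$. If $a>1+s$ and $g\le1$, Theorems \ref{thm1} and \ref{thm2} show that $F$ is a pulse located at $|x|=m(t)+O(1)$, with height bounded below for all large times. In particular, there is no plateau at $g=1$.
\end{remark}

\subsection{Convergence to a traveling wave}

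\begin{theorem}\label{thm3}
Let $d=1$, $a,b,s,g>0$ and $N\ge1$. There is a traveling wave $\Phi(x\cdot e-c^*t)$ of \eqref{sys}, depending only on $a,b,s,g$, such that
\[
\lim_{t\to\infty}\sup_{x\ne0}\Big|(F,C,H)(t,x)-\Phi\big(|x|-m(t)-\ell(x/|x|)\big)\Big|=0,
\qquad \ell=\frac1\lambda\ln\frac\alpha\lambda .
\]
Here $\Phi(+\infty)=(0,0,1)$. In the three cases of Theorem \ref{thm2}, $\Phi(-\infty)$ equals $(0,C^*,H^*)$, $(0,1,0)$ and $(\widehat F,1-\widehat F,0)$ respectively, where $0<\widehat F<1$.
\end{theorem}

\begin{remark}
The final proportion $\widehat F$ of initial farmers is thus independent of $F_0$ and $N$. For example, if $b(g-1)=a>1+s$, then $\Phi=(p\varphi,(1-p)\varphi,1-\varphi)$, where $\varphi$ is the critical wave of $u_t=u_{xx}+au(1-u)$. In this case $\widehat F=p$.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm3} holds for $d\ne1$. Section 5 applies the maximum principle to convex functions of several components, which requires equal motilities.
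\end{remark}

\section{Logarithmic Bramson correction}

Below, $K$ denotes large and $\varepsilon,\eta$ small positive constants, which may change from line to line. We write $[u]_\pm=\max\{\pm u,0\}$, $\cP_D=\partial_t-D\Delta$ and $\cP=\cP_1$. For $t>0$, the scalar maximum principle gives $0<F\le\max\{1,\sup F_0\}$, $0<C\le1+s$ and $0<H\le1$. By parabolic estimates, any sequence of translates with times tending to infinity has a subsequence converging to an entire solution. We record that
\begin{gather}
(\cP-a)F=-aFG,\qquad(\cP-1-s)C=sF-(C+sY)G,\label{FC}\\
\cP G=(aF+C)(1-G)+sHG.\label{Geq}
\end{gather}

It is convenient to impose \eqref{data} at $t=1$. This changes $m$ by $c^*+o(1)$ and only multiplies $\alpha$ by a constant. Put
\begin{equation}\label{Gam}
\Gamma=t^{-1-N/2}e^{\lambda^2t-|x|^2/4t}=t^{-k}e^{-\lambda\xi}e^{-(|x|-c^*t)^2/4t},\qquad
\cA=\partial_t-\Delta+\frac xt\cdot\nabla-\frac1t .
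\end{equation}
Then
\[
(\cP-\lambda^2)(\Gamma q)=\Gamma\cA q,\qquad(\cP-\lambda^2)(t\Gamma q)=t\Gamma(\cA+t^{-1})q .
\]
By the classical Appell transformation, $\cA q=0$ means that $q/t$ solves the heat equation in the variables $(-1/t,x/t)$. Since $F_0\le Ke^{-|x|^2/4}$, \eqref{FC} gives
\begin{equation}\label{crude}
F\le Kte^{(a-\lambda^2)t}\Gamma,\qquad C\le Kt^2\Gamma .
\end{equation}
So $F/\Gamma$ and $C/\Gamma$ are bounded on bounded time intervals, which justifies the comparisons below.

Let $\Omega_T=\{t>T,\ \xi>0\}$. For $j\in\{0,1\}$ define
\[
B_{T,j}=(\ln t)^j\Big(2-\frac1{1+\xi}\Big)+(T^{-1/4}-t^{-1/4})\xi,\qquad
\rho_j=\frac{(\ln t)^j}{(1+\xi)^3}+t^{-5/4}\xi .
\]

\begin{lemma}\label{bar}
There is $T_0$ such that, for either value of $k$ and all $T\ge T_0$,
\[
\cA B_{T,j}\ge\rho_j/5,\qquad|\cA\xi|+t^{-1}\ln t\le\rho_0/10\qquad\text{in }\Omega_T .
\]
\end{lemma}

\begin{proof}
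For $\xi\ge0$ we have $\cA\varphi(\xi)=-\varphi''+t^{-1}(\xi+O(\ln t))\varphi'-t^{-1}\varphi$. Hence $\cA\xi=O(t^{-1}\ln t)$ and $\cA B_{T,j}\ge\rho_j/4-Kt^{-1}\ln^2t$. Distinguishing whether $1+\xi\le t^{5/16}$ or not, we find $\rho_j\ge\frac12t^{-15/16}$, which absorbs the errors.
\end{proof}

In particular, $\bar q=\xi+B_{T_0,0}$ is comparable to $1+\xi$ and satisfies $\cA\bar q\ge\rho_0/10$. The next proposition is proved in the appendix.

\begin{prop}\label{lin}
Let $T\ge T_0$. Suppose that $\cA q_T=0$ in $\Omega_T$, that $q_T=0$ on $\{\xi=0\}$, and that $q_T/t$ is bounded. Then there is a continuous function $\alpha_T$ on $S^{N-1}$ such that $q_T=(\alpha_T(x/|x|)+o(1))\xi$ as $t\to\infty$, uniformly for $0\le\xi\le\sqrt t$.
\end{prop}

For $a\ne1+s$, let $W=C+\frac{s}{1+s-a}F$. Then
\begin{equation}\label{Weq}
(\cP-1-s)W=-\Big(C+sY+\frac{as}{1+s-a}F\Big)G .
\end{equation}
Let $X=F$ if $a\ge1+s$ and $X=W$ if $a<1+s$, and put $q=X/\Gamma$. In all cases,
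\begin{equation}\label{qeq}
-K(G+Y)q\le\cA q\le0 .
\end{equation}

\subsection{Upper estimates on the location of the wavefront}

\begin{lemma}\label{up}
For large $t$ and $\xi\ge0$,
\[
q\le K((\ln t)^k+\xi),\qquad G\le Kt^k\Gamma(1+\xi),\qquad Y\le Ke^{-\lambda\xi/(2\max\{1,d\})}.
\]
If $a\le1+s$, then $F\to0$ uniformly in $\{\xi\ge-r\}$ for every $r$.
\end{lemma}

\begin{proof}
Let $k=0$. Then $\Gamma\ge1/2$ on $\{\xi=0\}$ for large $t$, so comparison gives $q\le K\bar q$. This bounds $G$ if $a<1+s$. If $a>1+s$, then $(\cP-1-s)(\Gamma\bar q)\ge(a-1-s)\Gamma\bar q$. Thus a large multiple of $\Gamma\bar q$ is a super-solution of $(\cP-1-s)C=sF$, and it bounds $C$.

Let $k=1$. The same comparison for $q$, in the frame corresponding to $k=0$, gives $q\le K(1+\xi+\lambda^{-1}\ln t)$ for $\xi\ge-\lambda^{-1}\ln t$. Hence, in $\xi\ge0$,
\[
(\cA+t^{-1})\frac{C}{t\Gamma}\le K\frac{\xi+\ln t}t\le K(\cA+t^{-1})\bar q .
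\]
Since $t\Gamma\ge1/2$ on $\{\xi=0\}$, we obtain $C\le Kt\Gamma\bar q$. The last assertion of the lemma follows from this bound on $q$ if $a=1+s$, and from \eqref{crude} if $a<1+s$.

Finally, $\cP_dY\le bgG$. By \eqref{crude}, $Y$ has Gaussian decay at each fixed time. In $\xi\ge0$ we have $G\le Ke^{-\lambda\xi/2}$, and $\cP_de^{-\eta\xi}\ge\frac12\lambda\eta e^{-\eta\xi}$ for $\eta=\lambda/(2\max\{1,d\})$. Comparison gives the bound on $Y$.
\end{proof}

\subsection{Lower estimates on the location of the wavefront}

\begin{lemma}\label{low}
For large $t$ and $0\le\xi\le t$, we have $q\ge\varepsilon\xi-K$.
\end{lemma}

\begin{proof}
In $|x|>(c^*+\frac12)t$, \eqref{qeq} and Lemma \ref{up} give $\cA q\ge-Ke^{-\eta t}q$, and this coefficient is integrable in time. So $q\ge\varepsilon q^0$ there, where $q^0$ solves the Dirichlet problem for $\cA$ in this region with nontrivial, nonnegative, radial and compactly supported data. In the variables $(-1/t,x/t)$ the region is a fixed cylinder, and $q^0/t$ is positive in it up to and including time $0$. Hence $q\ge\varepsilon t$ on $\{\xi=t\}$ for large $t$.

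In $\xi\ge0$ we have $\cA q+K_1(1+\xi)^{-4}q\ge0$ for some $K_1$. By Lemma \ref{bar}, $\xi-MB_{T,0}$ is a sub-solution of this inequality for $M=5K_1+1$. Choose $T$ large with $MT^{-1/4}\le1/2$. A small multiple of the sub-solution lies below $q$ on the parabolic boundary of $\{t>T,\ 0<\xi<t\}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\emph{The leading edge.} For large $T$, let $q_T$ be as in Proposition \ref{lin}, with initial value $\min\{1,\xi\}q$ at time $T$. By \eqref{qeq} and Lemma \ref{up}, $|\cA q|\le K\rho_k$ in $\Omega_T$, and $|q-q_T|\le K(\ln t)^k$ on its parabolic boundary. Lemma \ref{bar} gives
\begin{equation}\label{approx}
|q-q_T|\le KB_{T,k}\le K\big((\ln t)^k+T^{-1/4}\xi\big),
\end{equation}
with $K$ independent of $T$. Take $\xi=\sqrt t$ and let $t\to\infty$. This shows that $\alpha_T$ is uniformly Cauchy as $T\to\infty$. Its limit $\alpha_\infty$ is continuous, and it is positive by Lemma \ref{low}.

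If $k=0$, then \eqref{Gam} and \eqref{approx} give
\[
e^{\lambda\xi}X=(\alpha_\infty+o(1))\xi+O(1)\qquad\text{for }0\le\xi\le t^{1/3}.
\]
For $a<1+s$, statement (2) follows from \eqref{crude}, with $\alpha=\alpha_\infty$. For $a>1+s$, we have $W=G-F/p$. The right side of \eqref{Weq} is $O(\Gamma)$ in $\xi\ge0$, while $(\cP-1-s)\Gamma=(a-1-s-t^{-1})\Gamma$. Hence $|W|\le K\Gamma$, and (2) holds with $\alpha=\alpha_\infty/p$.

If $k=1$, let $u=C/(t\Gamma)-sq_T$. By \eqref{FC}, \eqref{approx} and Lemma \ref{up},
\[
|(\cA+t^{-1})u|\le K(1+\xi)^{-3}+Kt^{-1}(\ln t+T^{-1/4}\xi).
\]
Also $|u|\le K$ on $\{\xi=0\}$, and $u$ is bounded at $t=T$. Since $(\cA+t^{-1})(\bar q/t)\ge0$, Lemma \ref{bar} yields
\[
|u|\le K(B_{T,0}+T^{-1/4}\xi)+K_T\,\bar q/t ,
\]
where only $K_T$ depends on $T$. Moreover $e^{\lambda\xi}F\le K(\xi+\ln t)/t$. So (2) holds with $\alpha=s\alpha_\infty$.

\medskip
\emph{Behind the front.} By (2), for each large $r$ we have $G\ge\varepsilon$ on $\{\xi=r\}$ for large $t$. Since $\cP G\ge0$ where $G\le1$, it follows that
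\begin{equation}\label{pos}
G\ge\varepsilon\qquad\text{in }\{\xi\le r\}\text{ for large }t .
\end{equation}
Put $R=m(t)-\sqrt{1+|x|^2}$, so that $|R+\xi|\le1$. For $D\in\{1,d\}$ and large $t$,
\begin{equation}\label{Rbar}
\cP_D\varphi(R)=v_1\varphi'(R)-v_2\varphi''(R),\qquad\lambda\le v_1\le K,\quad0\le v_2\le D .
\end{equation}
Comparison with functions of $R$ therefore gives the following fact.
\begin{itemize}
\item[(B)] Let $u$ be bounded and $\mu>0$. Suppose that $\cP_Du+\mu u\le h(R)$ wherever $u>0$ and $t,R$ are large. If $h=Ke^{-\eta R}$, then $u\le K'e^{-\eta'R}$ for some $K',\eta'>0$. If $h=KR^{-j}$ with $j>0$, then $u\le K'R^{-j}$ for $R\ge1$.
\end{itemize}
By \eqref{Geq} and \eqref{pos}, (B) applies to $u=1-G$ and gives
\begin{equation}\label{Glow}
G\ge1-Ke^{-\eta R}.
\end{equation}
Together with Lemma \ref{up}, this proves (1). \qed

\section{Asymptotic profiles in the final zone}

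All estimates in this section are for large $t$.

\begin{lemma}\label{transfer}
Let $u$ be bounded, with $\cP u\le Ke^{-\eta R}$ for $R\ge0$. Then there is $K'$ such that, for all $r\ge0$,
\[
\limsup_{t\to\infty}\sup_{R\ge r}u\le\limsup_{t\to\infty}\sup_{R=r}[u]_++K'e^{-\eta r}.
\]
\end{lemma}

\begin{proof}
Suppose that $u\le\delta$ on $\{R=r,\ t\ge T\}$, with $\delta\ge0$. By \eqref{Rbar}, the function
\[
\delta+K'(e^{-\eta r}-e^{-\eta R})+K_Tt^{-N/2}e^{-|x|^2/4t}
\]
is a super-solution for $K'=K/(\lambda\eta)$. It lies above $u$ on the parabolic boundary of $\{R>r,\ t>T\}$ if $K_T$ is large.
\end{proof}

By \eqref{Glow}, this lemma applies to $F$. Combined with Lemma \ref{up}, it shows that $F\to0$ uniformly when $a\le1+s$.

\subsection{The high conversion rate case ($g\ge1$)}

\emph{Let $g>1$.} By \eqref{Glow}, $\cP_dH\le-\frac12b(g-1)H$ for large $R$. Applying (B) to $H$ and then to $G-1$, we get
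\begin{equation}\label{expo}
H+|G-1|\le Ke^{-\eta R}.
\end{equation}
This settles the case $a\le1+s$.

If $a>1+s$, then $0<p<1$. By Theorem \ref{thm1}(2), $F,C\ge\varepsilon$ on $\{R=-r\}$ for some large $r$. Both functions satisfy $\cP u\ge-Ke^{-\eta R}u$. By \eqref{Rbar}, $\varepsilon'\exp(Me^{-\eta R})$ is a sub-solution of this inequality for $M\ge K/(\lambda\eta)$. Comparison in $\{R\ge-r\}$ with $\varepsilon'$ small proves Theorem \ref{thm2}(3).

\medskip
\emph{Let $g=1$}, and put $\omega=G-1$. Then
\begin{equation}\label{g1}
\cP_dH=-bH(H+\omega),\qquad\cP\omega+(aF+C)\omega=sGH .
\end{equation}
By \eqref{Glow}, $\cP_dH\le-bH^2+Ke^{-\eta R}$. For large $M$, the function $M/R$ is a super-solution of this inequality in $R\ge1$. Together with (B), this gives $H+|\omega|\le K/R$. It remains to prove that $F\to0$, and for this we need a matching lower bound on $\omega$.

We have $\cP_dH=O(R^{-2})$. The function $R$ changes by a bounded factor on backward parabolic cylinders of radius $\varepsilon\sqrt R$. The interior gradient estimate on these cylinders gives $\nabla H=O(R^{-3/2})$. On unit cylinders it gives $\nabla\omega=O(R^{-1})$, so that $\cP_d\nabla H=O(R^{-2})$, and then $D^2H=O(R^{-3/2})$. Thus $\cP H=O(R^{-3/2})$.

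Let $c_1=s/\max\{1,a\}$ and $c_2=s/\min\{1,a\}$. Applying (B) to $\omega-c_2H$ and to $c_1H-\omega$, we obtain
\begin{equation}\label{slave}
c_1H-KR^{-3/2}\le\omega\le c_2H+KR^{-3/2}.
\end{equation}
Hence $\cP_dH\ge-KH^2-KR^{-3/2}H$. By \eqref{Rbar}, $\varepsilon/R$ is a sub-solution of this inequality in $R\ge r$, for $r$ large and $\varepsilon$ small. Moreover, $H$ is bounded away from zero on $\{R=r\}$. Otherwise the strong maximum principle would give a limit of translates with $H\equiv0$, contrary to the bound on $Y$ in Lemma \ref{up}.

Therefore $H\ge\varepsilon/R$, and \eqref{slave} gives $\omega\ge\varepsilon/R$ for large $R$. So $\cP F\le-\varepsilon F/R$. Comparison with $KR^{-\theta}$, for small $\theta>0$, gives $F\le KR^{-\theta}$. This completes the proof of Theorem \ref{thm2}(2).

\subsection{The low conversion rate case ($g<1$)}

Suppose that $\inf H=0$. Since $H\to1$ as $|x|\to\infty$, there are points $(t_n,x_n)$ with $t_n\to\infty$ and
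\[
H(t_n,x_n)=\min_{t\le t_n,\ x\in\R^N}H\to0 .
\]
At these points $\cP_dH\le0$, so $gG\ge1-H$. A limit of the corresponding translates has $H\equiv0$ by the strong maximum principle, and $G(0,0)\ge1/g>1$. But for a bounded entire solution with $H\equiv0$, \eqref{Geq} forces $G\le1$. Hence $\inf H>0$.

Now take a limit of translates along which $t_n\to\infty$ and $\xi_n\to-\infty$. It satisfies $H\ge\varepsilon$ and, by \eqref{Glow}, $G\ge1$. If $\inf G=1$, a further limit would attain this infimum at a point where $\cP G=sH>0$, which is impossible. So $\inf G>1$. Then $\cP F\le-\varepsilon F$ for all times, and $F\equiv0$.

We finish with a weighted Lyapunov argument, as in \cite[Section 4]{DGGS}. Put
\[
\Psi_1=bg\Big(C-C^*-C^*\ln\frac C{C^*}\Big),\qquad\Psi_2=s\Big(H-H^*-H^*\ln\frac H{H^*}\Big).
\]
By convexity, and since $C$ and $H$ lie between positive constants,
\[
\cP\Psi_1+\cP_d\Psi_2\le-bg(C-C^*)^2-bs(H-H^*)^2\le-\varepsilon(\Psi_1+\Psi_2).
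\]
For small $\delta>0$, the integral $I(t)=\int(\Psi_1+\Psi_2)e^{-\delta\sqrt{1+|x|^2}}dx$ therefore satisfies $I'\le-\varepsilon I/2$. It is bounded on $\R$, so it vanishes. This completes the proof of Theorem \ref{thm2}. \qed

\section{Convergence to a traveling wave}

In this section $d=1$.

\subsection{Reduction to a Liouville theorem}

Let $t_n\to\infty$, let $e_n\to e$ in $S^{N-1}$, and put $x_n=(m(t_n)+\ell(e_n))e_n$. Along a subsequence, the functions
\begin{equation}\label{transl}
(F,C,H)\big(t_n+\lambda^{-2}t,\ x_n+\lambda^{-1}((z+2t)e+x')\big),\qquad x'\perp e,
\end{equation}
converge to an entire solution, for which we keep the same letters. Set
\[
\nu=\lambda^{-2},\quad\sigma=s\nu,\quad\beta=b\nu,\quad\tau=\nu+\sigma,\quad\kappa=1-\tau,\quad A=\frac{\beta g}{1+\beta}.
\]
If $a>1+s$, then $\kappa>0$ and we put $U=F/p$. Otherwise $\kappa=0$ and $F\equiv0$ by Theorem \ref{thm2}, and we put $U=0$. In both cases $\kappa U\le F\le G$. With $L=\partial_t-\Delta-2\partial_z$, the system becomes
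\begin{equation}\label{S}
LU=U(1-G),\qquad LG=(\nu G+\kappa U)(1-G)+\sigma GH,\qquad LY=\beta H(gG-Y).
\end{equation}

Let $\cE$ be the set of bounded entire solutions of \eqref{S} with the following properties: $F,C\ge0$ and $0\le H\le1$; $U\equiv0$ if $\kappa=0$; $\inf H>0$ if $g<1$; and, for some $K$,
\begin{equation}\label{tail}
|G-ze^{-z}|+\kappa|U-ze^{-z}|+|Y-Aze^{-z}|\le Ke^{-z}\qquad\text{for }z\ge0 .
\end{equation}

Every limit of \eqref{transl} belongs to $\cE$. Indeed, Theorems \ref{thm1} and \ref{thm2} give everything except the bound on $Y$. Lemma \ref{up} gives $Y\le Ke^{-z/2}$, so \eqref{S} implies $|(L+\beta)(Y-AG)|\le Ke^{-z}$ everywhere. Since $Le^{-z}=e^{-z}$, we may compare with $Ke^{-z}+Ke^{-\beta(t-t_0)}$ and let $t_0\to-\infty$. This gives $|Y-AG|\le Ke^{-z}$.

\begin{prop}\label{liou}
The set $\cE$ has exactly one element.
\end{prop}

Only uniqueness remains to be shown. Our tool is a variant of the method of convex invariant regions \cite{CCS}. Let $w=\Theta(w_1,\dots,w_l)$, with $\Theta$ convex and $w_i\in C^{1,2}$. We write
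\[
\dot w=\sum_i\partial_i\Theta\,Lw_i ,
\]
where at a corner of $\Theta$ any one subgradient may be chosen.

\begin{lemma}\label{mp}
Suppose that $e^z[w]_+$ is bounded and tends to $0$ as $z\to-\infty$, uniformly in $(t,x')$. If $\dot w\le w$ wherever $w>0$, then $w\le0$. The same holds in a half-space $\{z<z_0\}$ if $w\le0$ on its boundary.
\end{lemma}

\begin{proof}
A supporting plane of $\Theta$ gives a $C^{1,2}$ function which touches $w$ from below at a given point, and on which $L$ takes the value $\dot w$ at that point. Hence $e^z[w]_+$, extended by zero in the half-space case, is a bounded viscosity sub-solution of the heat equation. Let $S$ be its supremum. For each $\delta>0$, it lies below $\delta+S\mathbf 1_{\{z\ge z_\delta\}}$ at all times, for some $z_\delta$. Comparing from an initial time $t_0\to-\infty$ gives $S\le\delta+S/2$. So $S=0$.
\end{proof}

The growth condition holds if $w$ is bounded above and $w\le Ke^{-z}$. In the applications below, this follows from \eqref{tail} unless we comment on it.

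\subsection{The case $A\le1$}

\begin{lemma}\label{inv1}
If $A\le1$, every element of $\cE$ satisfies
\[
U\le\min\{1,G\},\qquad AG\le Y\le\max\{1,g\}G,\qquad\phi:=\beta(Y-gG)\le Y+\kappa(1+\beta)H .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the first two statements.} If $\kappa>0$, let $D=U-G$. From \eqref{S},
\begin{align*}
LD&=\tau(1-G)D+\sigma G(Y-G),\\
L\Big(\frac\kappa\tau D+Y-G\Big)&=(\beta g-\beta-1)HG-\Big(\beta H+\frac\nu\tau G\Big)(Y-G).
\end{align*}
Since $\beta g\le1+\beta$, Lemma \ref{mp} applies to $w=\frac\kappa\tau D+[Y-G]_+$. So $U\le G$. Then $LU\le U(1-U)$, and the lemma gives $U\le1$.

Where $w=AG-Y>0$, we have $1-G\le H$ and hence $LG\le GH$. Also $LY=H(\beta w+AG)$, so $Lw\le0$. Where $Y>\max\{1,g\}G$, we have $LY\le0\le LG$. Lemma \ref{mp} gives both bounds on $Y$.

\emph{Step 2: preparation for the last statement.} It is now clear if $g\ge1$ or $\beta\le1$, so let $g<1<\beta$. Note that $G$ and $Y$ are positive by the strong maximum principle. Define
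\[
v=\frac\phi Y\in[-1,\beta(1-g)],\qquad\Lambda(v)=\int_0^v\frac{r\,dr}{\beta-r},\qquad\pi=\frac{LG}G .
\]
The function $\Lambda$ is convex, so $Y\Lambda(v)$ and $Y\Lambda(\min\{v,0\})$ are convex in $(G,Y)$. We have $LH=H\phi$ and
\begin{equation}\label{dotL}
\big(Y\Lambda(v)\big)^{\displaystyle\cdot}=-H\phi\Lambda(v)-\phi(\pi+Hv).
\end{equation}
Next put
\[
\mu=\sigma+\kappa+\frac\nu g=1+\frac{(1-g)\nu}g,\qquad f=(1-g)\Big(\frac\nu g+\kappa U+[1-G]_+\Big),\qquad I=f-\mu H .
\]
By \eqref{S}, $\dot f\le0$. By Step 1, $f\le\mu-g$, so $I\le\mu Y-g$. The function
\[
\cH=\sup_{r\ge0}\big\{rf-\mu H(e^r-1)\big\}
\]
is convex in $(U,G,H)$. It vanishes for $I\le0$ and equals $f\ln(f/\mu H)-I$ for $I>0$. Consequently
\begin{equation}\label{dotH}
\dot\cH\le-\phi[I]_+,\qquad\cH\le\frac{[I]_+^2}{\mu H}\le\frac{Y[I]_+}H .
\end{equation}

We claim that
\begin{equation}\label{signs}
-\pi\le I+\kappa H\quad\text{if }v\ge0,\qquad\qquad-\pi\ge I\quad\text{if }v\le0\text{ and }I>0 .
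\end{equation}
For fixed $U$ and $Y$, the quantity $-\pi$ is increasing in $G$. At $G=Y/g$, that is at $v=0$, it equals
\[
(1-g)\Big(\frac\nu g+\kappa U\Big)-\Big(\mu-\kappa+\frac{\kappa gU}Y\Big)H .
\]
This proves the first inequality. Now let $v\le0$ and $I>0$. If $G<1$, then
\[
f\le(1-g)(\nu/g+1-\tau G)\le\mu(1-gG)\le\mu H ,
\]
where the middle inequality is affine in $G$ and holds at $G=0$ and $G=1$. This contradicts $I>0$. So $G\ge1$ and $f=(1-g)(\nu/g+\kappa U)\le(1-g)\mu$. Hence $Y>g$ and $gU/Y\le1$, and the second inequality follows.

\emph{Step 3: two convex barriers.} Let
\[
w_1=Y\big(\Lambda(\min\{v,0\})-\Lambda(-1)\big)+\cH,\qquad w_2=Y\big(\Lambda(v)-\Lambda(1)\big)+\cH-\kappa H .
\]
We have
\[
\Lambda(-1)\le\frac1{2\beta},\qquad\Lambda(1)-\Lambda(-1)=\int_0^1\frac{2r^2\,dr}{\beta^2-r^2}\ge\frac2{3\beta^2}>\Lambda\Big(\frac1{2\beta}\Big).
\]
Both $w_i$ are bounded, since $\inf H>0$. They are nonpositive for large $z$, since $I<0$ there and $v\to-1$.

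Suppose that $w_1>0$ at a point. Then $\cH>0$, so $I>0$. If $v\le0$, then \eqref{dotL}--\eqref{signs} give
\[
\dot w_1\le-H\phi\big(\Lambda(v)-\Lambda(-1)\big)-H\phi v-\phi(\pi+I)\le0 ,
\]
because each term is nonpositive. If $v>0$, then $Y\Lambda(-1)<\cH\le YI/H$, so $\dot w_1\le\phi(H\Lambda(-1)-I)\le0$. Thus $w_1\le0$ everywhere.

Suppose that $w_2>0$ at a point. Since $w_1\le0$, we have $v>0$ and $\Lambda(v)>\Lambda(1)-\Lambda(-1)$. Hence $v\ge1/(2\beta)\ge\Lambda(-1)>\Lambda(1)-\Lambda(v)$, and
\[
\dot w_2\le\phi\big\{H(\Lambda(1)-\Lambda(v)-v)-\pi-[I]_+-\kappa H\big\}\le0 .
\]
Thus $w_2\le0$ everywhere. Since $\Lambda(v)-\Lambda(1)\ge(v-1)/(\beta-1)$, we conclude that $\phi\le Y+\kappa(\beta-1)H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liou} for $A\le1$]
Let $(u,\gamma,y)$ be the difference of two elements of $\cE$. In this proof $U,G,Y,H,\phi$ denote their averages, which also satisfy Lemma \ref{inv1}. Since \eqref{S} is quadratic,
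\begin{align*}
Lu&=(1-G)u-U\gamma,\\
L(\gamma-\kappa u)&=(\tau-\sigma Y-2\nu G)\gamma-\sigma Gy,\\
Ly&=(\phi-\beta H)y+\beta gH\gamma .
\end{align*}
Let
\[
w=\max\big\{|u|,\ |\gamma|,\ |\gamma-\kappa u|,\ \tau|y|/A\big\}.
\]
As $AG\le\min\{Y,G\}$, we have
\[
\sigma G|y|\le\Big(\sigma+\frac{\kappa\sigma}\tau\Big)AGw\le\big(\sigma Y+\kappa\min\{1,G\}\big)w .
\]
Hence $L(\gamma-\kappa u)\le(\tau+\kappa\min\{1,G\})w$ wherever $\gamma\ge0$. Up to a change of sign, there are four cases.
\begin{itemize}
\item If $w=u$, then $\dot w\le(1-G+U)w\le w$.
\item If $w=\tau y/A$, then $\dot w\le(\phi-\beta H+\tau(1+\beta)H)w\le(Y+H)w=w$.
\item If $w=\gamma-\kappa u$, then $\gamma\ge\tau w\ge0$, so $\dot w\le(\tau+\kappa)w=w$.
\item If $w=\gamma$, then $\kappa u\ge0$ and $\kappa Lu\le\kappa[1-G]_+w$. So $\dot w\le(\tau+\kappa)w=w$.
\end{itemize}
By Lemma \ref{mp}, $w\equiv0$.
\end{proof}

\subsection{The case $A>1$}

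Put $B=\beta g/(\beta+\tau)$, so that $B\ge A>1$.

\begin{lemma}\label{inv2}
If $A>1$, every element of $\cE$ satisfies $G\le Y\le B\big(G-\frac{\kappa U}{1+\beta}\big)$. Moreover, $G$ is bounded away from zero in each half-space $\{z\le z_0\}$.
\end{lemma}

\begin{proof}
Let $Z_1=Y-G$, $Z_2=G-\frac{\kappa U}{1+\beta}-\frac YB$ and $U_*=\frac{\beta\kappa U}{1+\beta}$. From \eqref{S},
\begin{align}
LY&=BH(\beta Z_2+\tau G+U_*),\label{LY}\\
LZ_2&=-\beta HZ_2+(\nu G+U_*)Z_1,\notag\\
LZ_1&=-(\beta H+\nu G+\kappa U)Z_1+(1+\beta)H\big\{Z_2+B^{-1}Z_1+(1-B^{-1})(A-1)G\big\}.\notag
\end{align}
Therefore $w=[Z_1]_-+[Z_2]_-$ satisfies $\dot w\le Hw$, and Lemma \ref{mp} gives $w\equiv0$.

In particular $G\le1$, so $LG\ge0$. For large $z_0$, \eqref{tail} gives $G\ge\varepsilon$ on $\{z=z_0\}$. Apply Lemma \ref{mp} to $\varepsilon-G$ in $\{z<z_0\}$.
\end{proof}

The next lemma expresses a partial monotonicity of the system. Put
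\[
V_1=G-Y/B,\qquad V_2=Y/B,\qquad h(G,Y)=\nu(1-G)+\sigma(1-Y)\le1 .
\]

\begin{lemma}\label{mono}
Let $A>1$, and let $(U,G,Y)$ and $(\tilde U,\tilde G,\tilde Y)$ belong to $\cE$. Then $\cN_\pm=[\tilde V_1-V_1]_\pm+[\tilde V_2-V_2]_\pm$ satisfies
\[
\dot\cN_\pm\le h(G,Y)\,\cN_\pm+\kappa[L\tilde U-LU]_\pm .
\]
\end{lemma}

\begin{proof}
We have $LV_1=\chi_1+\kappa LU$ and $LV_2=\chi_2$, where
\[
\chi_1=\nu G(Y-G)-\beta HV_1,\qquad\chi_2=H(\beta V_1+\tau G),\qquad\chi_1+\chi_2=Gh(G,Y).
\]
If both terms of $\cN_\pm$ are positive, the claim follows from the last identity, because $h$ decreases in both variables.

For the remaining cases, view $\chi_1,\chi_2$ as quadratic polynomials in $(V_1,V_2)$. On the convex set $\{G\le Y\le\min\{1,BG\}\}$,
\begin{align*}
\partial_2\chi_1&=\nu(Y-G)+\nu(B-1)G+\beta BV_1\ge0,&\partial_1\chi_1&\le\nu(1-2G),\\
\partial_1\chi_2&=(\beta+\tau)H\ge0,&\partial_2\chi_2&\le\tau(1-2Y).
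\end{align*}
The increments of $\chi_i$ are given exactly by these derivatives at the midpoint of the two solutions. There the two diagonal derivatives are at most $\nu(1-G)$ and $\tau(1-Y)$, where $G,Y$ now refer to the first solution. Both bounds are at most $h(G,Y)$, since $G\le Y\le1$. This proves the claim when only one term of $\cN_\pm$ is positive.
\end{proof}

If $\kappa=0$, Lemmas \ref{mp} and \ref{mono} already prove Proposition \ref{liou}. For $\kappa>0$ we need a reference wave. We write $\hat u=e^zu$. For functions of $z$ alone we use the identities
\begin{equation}\label{wr}
e^z(Lu-u)=-\hat u'',\qquad\big(e^{2z}u_1^2(u_2/u_1)'\big)'=e^{2z}(u_2Lu_1-u_1Lu_2).
\end{equation}

\begin{lemma}\label{wave}
If $A>1$ and $\kappa>0$, then $\cE$ contains an element that depends only on $z$. For this element, $P=G/U$ is nondecreasing.
\end{lemma}

\begin{proof}
\emph{Existence.} Consider the stationary problem on $(-l,l)$ with $(F,C,Y)=0$ at $z=-l$ and $(F,C,Y)=le^{-l}(p,1-p,A)$ at $z=l$. The reaction term in \eqref{sys} does not point outward on any face of the box $[0,1]\times[0,1+s]\times[0,1]$. By Schauder's theorem and the maximum principle, for large $l$ there is a solution with values in this box. On $[0,l]$ it satisfies
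\[
\hat U''=G\hat U\ge0,\qquad-\hat G''+\kappa\hat G\le\kappa\hat U,\qquad-\hat Y''+\hat Y\le\beta g\hat G .
\]
So $\hat U+\hat G+\hat Y\le K(1+z)$, with $K$ independent of $l$. Consequently the three expressions
\[
\hat U'',\qquad(\hat G-\hat U)''-\kappa(\hat G-\hat U),\qquad\hat Y''-(1+\beta)(\hat Y-A\hat G)
\]
are $O(e^{-z/2})$. It follows in turn that $\hat U-z$, $\hat G-z$ and $\hat Y-Az$ are bounded on $[0,l]$, uniformly in $l$. Letting $l\to\infty$ gives an element of $\cE$. It has $U,G,H>0$ by the strong maximum principle.

\emph{Monotonicity.} Let $J=1-G\ge H$. Lemma \ref{inv2} gives $BG\ge G+B\kappa U/(1+\beta)$. By \eqref{LY},
\[
LY\ge H(\tau G+A\kappa U),\qquad\text{while}\qquad LG\le J(\tau G+\kappa U).
\]
By \eqref{wr}, $e^{2z}J^2(H/J)'$ is nondecreasing. It vanishes at $-\infty$, so $H/J$ is nondecreasing.

Next, $Q=e^{2z}U^2P'$ vanishes at $-\infty$ and satisfies
\[
Q'=-e^{2z}UGJS,\qquad S=\nu+\frac\kappa P+\sigma\frac HJ-1,\qquad S(+\infty)=0 .
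\]
If $Q$ is negative somewhere, there is a point $z_1$ at which $Q<0$ and $Q'<0$. Then $S(z_1)>0$. To the right of $z_1$, as long as $Q<0$, the function $S$ increases and hence $Q$ decreases. So $S\ge S(z_1)>0$ on $[z_1,\infty)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liou} for $A>1$, $\kappa>0$]
Let $(U,G,Y)$ be the wave of Lemma \ref{wave}, and let $(\tilde U,\tilde G,\tilde Y)\in\cE$. Define
\[
G^+(z)=\max\Big\{G(z),\sup_{t,x'}\tilde G\Big\},\qquad G^-(z)=\min\Big\{G(z),\inf_{t,x'}\tilde G\Big\}.
\]
These functions are Lipschitz, take values in $(0,1]$, decay exponentially at $+\infty$, and stay away from zero at $-\infty$. Hence there are positive solutions $U^\pm(z)$ of
\[
(\hat U^\pm)''=G^\mp\hat U^\pm,\qquad\text{that is,}\qquad LU^\pm=(1-G^\mp)U^\pm,
\]
such that $\hat U^\pm$ and its derivative vanish at $-\infty$, and $\hat U^\pm=z+O(1)$ at $+\infty$.

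We have $L(\tilde U-U^+)\le(1-G^-)(\tilde U-U^+)$ and $L(U^--\tilde U)\le(1-G^+)(U^--\tilde U)$. By Lemma \ref{mp}, $U^-\le\tilde U\le U^+$. Since $G^+\le1$, this implies $LU^-\le L\tilde U\le LU^+$. The same inequalities hold for $U$. Thus $u_\pm=\pm(U^\pm-U)$ is nonnegative and
\begin{equation}\label{upm}
[L\tilde U-LU]_\pm\le Lu_\pm=(1-G)u_\pm+q_\pm,\qquad q_\pm=U^\pm|G-G^\mp|\ge0 .
\end{equation}

Let $\omega_\pm=u_\pm/U$. By \eqref{wr}, $e^{2z}U^2\omega_\pm'$ is nonincreasing. It vanishes at $-\infty$, so $\omega_\pm'\le0$. Since $P'\ge0$ and $P\ge\kappa$,
\[
L(G\omega_\pm)=\omega_\pm LG+Pq_\pm-2UP'\omega_\pm'\ge h(G,Y)\,G\omega_\pm+\kappa Lu_\pm .
\]
By \eqref{upm} and Lemma \ref{mono}, Lemma \ref{mp} applies to $w=\cN_\pm-G\omega_\pm$. We obtain
\[
\pm(\tilde G-G)\le\cN_\pm\le Pu_\pm,\qquad\text{hence}\qquad G^+\le PU^+,\quad G^-\ge PU^- .
\]
Therefore
\[
(\hat U^+-\hat U^-)''=G^-\hat U^+-G^+\hat U^-\ge0 .
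\]
The function $\hat U^+-\hat U^-$ is bounded and convex on $\R$ and vanishes at $-\infty$, so it is zero. It follows that $\tilde U=U$ and $\cN_\pm=0$, so the two solutions coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The set $\cE$ is invariant under translations in $t$ and $x'$. Its unique element is therefore of the form $\Phi(z/\lambda)$, where $\Phi$ is a wave of speed $c^*$ depending only on $a,b,s,g$. All limits of \eqref{transl} equal this element. This proves the convergence on every set $\{|\xi|\le r\}$.

Theorem \ref{thm1}(1) extends the convergence ahead of the front. In cases (1) and (2) of Theorem \ref{thm2}, that theorem identifies $\Phi(-\infty)$ and extends the convergence behind the front.

In case (3), estimate \eqref{expo} passes to the limit. The first component $\Phi_1$ of the wave then satisfies $\Phi_1''+c^*\Phi_1'=O(e^{\eta z})$ at $-\infty$. Since $\Phi_1'$ is bounded, it is $O(e^{\eta z})$, and $\widehat F=\Phi_1(-\infty)$ exists. By Theorem \ref{thm2}(3), $0<\widehat F<1$. By \eqref{expo}, Lemma \ref{transfer} applies to $\pm(F-\widehat F)$. Letting $r\to\infty$ in that lemma shows that $F\to\widehat F$ in the final zone. \qed

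\section*{Appendix: Proof of Proposition \ref{lin}}

Put $t'=-1/t$, $y=x/m(t)$, $r(t')=m(t)/t$ and $V(t',y)=q_T(t,x)/t$. Then $V$ is bounded, vanishes on $|y|=1$, and solves
\[
\partial_{t'}V=r^{-2}\Delta V+\frac{r'}r\,y\cdot\nabla V\qquad\text{for }-1/T<t'<0,\quad|y|>1 .
\]
The function $r$ is continuous up to $t'=0$, with $r(0)=c^*$. Its derivative is $O(|\ln|t'||)$, so it belongs to $L^n$ for every finite $n$.

We use the local boundary $W^{2,1}_n$ estimate \cite[Chapter IV, Sections 9--10]{LSU}. For a uniformly parabolic equation with continuous leading coefficients and drift in $L^n$, $n>N+2$, it bounds the local $W^{2,1}_n$ norm of a solution vanishing on a smooth lateral boundary in terms of its supremum. By the parabolic Sobolev embedding, $\nabla V$ is then uniformly H\"older continuous on $\{-1/(2T)\le t'<0,\ 1\le|y|\le2\}$. It therefore extends continuously to $t'=0$.

Since $|y|-1=\xi/m(t)$, the proposition follows with $\alpha_T(e)=e\cdot\nabla V(0,e)/c^*$. \qed

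\end{document}
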